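\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Strongly Adapted Contact Forms by Averaging Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hozoori's characterization of Anosov 3-flows by strongly adapted contact forms. The contact form is given by an explicit formula: it is a smooth 1-form averaged twice along the flow over a finite time. Both contact conditions then follow from the signs of a first and a second difference.
\end{abstract}

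{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Anosov flows in dimension 3 are closely tied to contact geometry. Mitsumatsu \cite{mit} and Eliashberg--Thurston \cite{et} found that such a flow is directed by the intersection of a positive and a negative contact structure, and that this property characterizes the larger class of {\em projectively Anosov} flows. Hozoori \cite{hozsymp} then singled out the Anosov flows within this class by means of Liouville geometry (see also Massoni \cite{massoni}), and he described the volume preserving ones in terms of Reeb vector fields \cite{hozvol}.

In \cite{hoz} he showed that Anosovity amounts to a condition on a single contact form, called {\em strong adaptation}. This notion has since been applied to surgery and gluing \cite{ps,bst,hozplug} and to veering triangulations \cite{tsang}.

\vskip0.4cm
\textbf{1.1. The main result:} We give a new proof of the main theorem of \cite{hoz}. The terminology is recalled in Section~\ref{s2}.

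\begin{mainthm}[Hozoori]\label{A}
For a nowhere zero $C^\infty$ vector field $X$ on a closed oriented 3-manifold $M$, the following are equivalent:

(1) the flow of $X$ is Anosov, with orientable invariant bundles;

(2) some positive contact form $\alpha$ with $\alpha(X)=0$ has the property that $\mathcal L_X\alpha$ is a negative contact form;

(3) $X$ is supported by a bi-contact structure $(\xi_-,\xi_+)$ for which some Reeb vector field of $\xi_+$ lies in $\xi_-$;

(4) some positive contact structure containing $X$ has a Reeb vector field $R$ for which $(X,[R,X],R)$ is a positively oriented frame of $TM$.
\end{mainthm}

A form as in (2) is said to be {\em strongly adapted} to $X$.

\vskip0.4cm
\textbf{1.2. The double averaging process:} The difficult implication is $(1)\Rightarrow(2)$. The proof in \cite{hoz} starts from adapted norms and reparametrizes the flow so that the stable expansion rate is constant. It then makes the unstable rate almost constant along orbits. This is the {\em asymptotic synchronization theorem}, proved by estimating two derivatives of weighted integrals over entire orbits. The resulting form is in general only $C^1$, and it is finally smoothed by an approximation result of \cite{hozreg} that controls two derivatives along the flow. The extension to hyperbolic sets in \cite[Section~2.4]{hozplug} relies on the same proof. Tsang \cite{tsang} builds strongly adapted forms from Birkhoff sections, but that method needs a transitive flow and works up to orbit equivalence. We know of no other proof of the full statement.

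We replace all these steps by one formula. Let $\beta$ be any smooth 1-form that vanishes on $X$, is negative on the oriented stable direction and is positive on the oriented unstable direction. Then, for every large $T$,
$$\alpha=\int_0^T\!\!\int_0^T (X^{t+\tau})^*\beta\;dt\,d\tau$$
is strongly adapted. The reason is that $\mathcal L_X$ turns each integral into a difference with step $T$, and hyperbolicity dictates the signs of these differences. The form is smooth by construction, and nothing is used about the invariant bundles beyond the definition of an Anosov flow.

The synchronization theorem itself, and the study of the space of strong adaptations in \cite{hoz}, are separate results which we neither use nor reprove.

\vskip0.4cm
\textbf{1.3. Sources of the argument:} Averaging along orbits is the classical way to produce adapted norms \cite{holmes,hps}, and it is also the starting point of \cite{hoz}. Positive second differences along orbits appear in Lewowicz's quadratic forms for Anosov systems \cite{lew}. The sign condition on $\beta$ is the one satisfied by the contact forms of \cite{mit,et}. What we add is the observation that averaging the smooth form $\beta$ twice already yields condition (2).

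The other implications contain no new idea, and we prove them so that nothing has to be quoted. The equivalence of (2), (3) and (4) is a version of a computation in \cite[Section~3]{hoz}. The implication $(2)\Rightarrow(1)$ goes back to \cite{hozsymp}. We obtain it from the classical Riccati equation and cone argument, familiar from geodesic flows in negative curvature \cite{fh}, followed by the standard proof of Doering's lemma \cite{doering}.

\vskip0.4cm
\textbf{Organization:} Section~\ref{s2} fixes the definitions. Section~\ref{s3} proves Theorem~\ref{A}, except for the construction of a strongly adapted form, which is carried out in Section~\ref{s4}. That section can be read directly after Section~\ref{s2}.

\section{Anosov flows and bi-contact geometry}\label{s2}

Throughout, $M$ and $X$ are as in Theorem~\ref{A}, and $X^t$ is the flow of $X$. The flow is {\em Anosov} if there is a continuous invariant splitting into line bundles $TM=\langle X\rangle\oplus E^s\oplus E^u$, and there are constants $C,c>0$, such that for all $t\ge0$
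\begin{equation}\label{anosov}
\|X^t_*v\|\le Ce^{-ct}\|v\|\quad(v\in E^s),\qquad
\|X^{-t}_*v\|\le Ce^{-ct}\|v\|\quad(v\in E^u).
\end{equation}
Since $M$ is compact, the choice of norm is irrelevant.

A 1-form $\alpha$ is a {\em positive} or {\em negative contact form} if $\alpha\wedge d\alpha$ is a positive or negative volume form. Its kernel is then a {\em contact structure}, whose sign does not depend on the defining form. The {\em Reeb vector field} of $\alpha$ is defined by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. A Reeb vector field of a contact structure is that of one of its defining forms. A {\em bi-contact structure supporting} $X$ is a transverse pair $(\xi_-,\xi_+)$ of a negative and a positive contact structure, both containing $X$.

\begin{convention}
For a 1-form $\alpha$, we write $\dot\alpha=\mathcal L_X\alpha$ and $\ddot\alpha=\mathcal L_X\dot\alpha$, so that $\frac{d}{dt}\alpha(X^t_*v)=\dot\alpha(X^t_*v)$. The flow acts on the plane bundle $N=TM/\langle X\rangle$, and forms vanishing on $X$ are regarded as forms on $N$.
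\end{convention}

If $\alpha(X)=0$, then $\dot\alpha=\iota_Xd\alpha$ by Cartan's formula. Hence $\dot\alpha(X)=0$ and
\begin{equation}\label{det}
(\alpha\wedge d\alpha)(X,v,w)=\dot\alpha(v)\,\alpha(w)-\dot\alpha(w)\,\alpha(v).
\end{equation}

\section{Reeb dynamics and strong adaptations}\label{s3}

In this section, $\alpha$ is a positive contact form with $\alpha(X)=0$, and $R$ is its Reeb vector field. By \eqref{det}, the pair $(\alpha,\dot\alpha)$ is a coframe of $N$. So there are unique smooth functions $p,q$ on $M$ with
\begin{equation}\label{ode}
\ddot\alpha=p\,\dot\alpha+q\,\alpha .
\end{equation}
Conditions (2), (3) and (4) all say that $q$ is positive.

\begin{lemma}\label{reeb}
Each of the following is equivalent to $q>0$:

(a) $\dot\alpha$ is a negative contact form;

(b) $R$ lies in a plane field $\xi_-$ such that $(\xi_-,\ker\alpha)$ is a bi-contact structure supporting $X$;

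(c) $(X,[R,X],R)$ is a positively oriented frame.
\end{lemma}

\begin{proof}
Applying \eqref{det} to $\dot\alpha$ and substituting \eqref{ode} gives $\dot\alpha\wedge d\dot\alpha=-q\,\alpha\wedge d\alpha$, which settles (a).

Since $\dot\alpha(R)=d\alpha(X,R)=0$, the only plane field containing $X$ and $R$ is $\ker\dot\alpha$, and it is transverse to $\ker\alpha$. So (b) is equivalent to (a).

Differentiating $\dot\alpha(R)=0$ along $X$ gives $\dot\alpha([R,X])=\ddot\alpha(R)=q$. By \eqref{det}, we get $(\alpha\wedge d\alpha)(X,[R,X],R)=q$, which settles (c).
\end{proof}

\begin{proposition}\label{hyp}
If $q>0$, then $X^t$ is Anosov, with orientable invariant bundles.
\end{proposition}

\begin{proof}
For $v\in N\setminus\ker\alpha$, let $m(v)=\dot\alpha(v)/\alpha(v)$ be its slope. By \eqref{ode}, along the orbit $X^t_*v$ we have
\begin{equation}\label{ric}
\frac{d}{dt}\ln|\alpha|=m,\qquad \frac{dm}{dt}=q+pm-m^2 .
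\end{equation}
By compactness, there is $c\in(0,1)$ such that, at every point of $M$, the quantity $q+pm-m^2$ is positive for $m=\pm c$ and negative for $m=\pm1/c$. Let $K^u$ and $K^s$ be the closed cone fields in $N$ formed by the lines with slope in $[c,1/c]$ and in $[-1/c,-c]$, respectively. By the choice of $c$, the field $K^u$ is forward invariant and $K^s$ is backward invariant. Put
$$F^u=\bigcap_{t\in\mathbb R}X^t_*K^u,\qquad F^s=\bigcap_{t\in\mathbb R}X^t_*K^s .$$
These sets are closed and invariant. Each contains a line over every point of $M$, because there it is a nested intersection of non-empty compact sets of lines. On $K^s\cup K^u$, the function $|\alpha|$ is uniformly comparable to a norm of $N$. So the first equation in \eqref{ric} gives the estimates \eqref{anosov} on $F^s$ and $F^u$.

If $F^s$ contained two lines over some point, then every vector of that fiber would tend to $0$ in forward time. This is false for the non-zero vectors of $F^u$. Thus $F^s$ is a line field, and by symmetry so is $F^u$. Both are continuous, as their graphs are closed in the compact space of lines of $N$. They have slopes of opposite signs, so $N=F^s\oplus F^u$, and $\alpha$ orients both.

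It remains to lift this splitting to $TM$. Choose a smooth 1-form $\lambda$ with $\lambda(X)=1$, and note that $\dot\lambda(X)=0$. For $v\in F^s$, let $\ell(v)\in TM$ be the representative of $v$ with
$$\lambda(\ell(v))=-\int_0^\infty\dot\lambda(X^\tau_*v)\,d\tau .$$
The integrand decays exponentially, uniformly for unit vectors $v$, so $\ell$ is a continuous injective bundle map. It commutes with the flow, because
$$\lambda(X^t_*\ell(v))=\lambda(\ell(v))+\int_0^t\dot\lambda(X^\tau_*v)\,d\tau=-\int_t^\infty\dot\lambda(X^\tau_*v)\,d\tau=\lambda(\ell(X^t_*v)).$$
Hence $E^s=\ell(F^s)$ is a continuous, invariant, orientable line bundle. It satisfies \eqref{anosov}, since $\|\ell(v)\|$ and $\|v\|$ are uniformly comparable. Reversing time lifts $F^u$ to $E^u$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{reeb}, each of (2), (3) and (4) asserts the existence of a positive contact form $\alpha$ with $\alpha(X)=0$ and $q>0$. This implies (1) by Proposition~\ref{hyp}. The implication $(1)\Rightarrow(2)$ is Theorem~\ref{avg} below.
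\end{proof}

\section{Double averaging process}\label{s4}

Now let $X^t$ be Anosov with orientable invariant bundles. Choose continuous sections $e_s$ of $E^s$ and $e_u$ of $E^u$ such that $(X,e_s,e_u)$ is a positively oriented frame. Choose a smooth 1-form $\beta$ with
$$\beta(X)=0,\qquad \beta(e_s)<0<\beta(e_u).$$
Such forms exist near each point, because the annihilator of $X$ is a smooth bundle and $e_s,e_u$ are continuous. The conditions are convex, so a partition of unity gives a global one. Write $\beta_t=(X^t)^*\beta$.

\begin{theorem}\label{avg}
For all sufficiently large $T$, the form
$$\alpha=\int_0^T\!\!\int_0^T\beta_{t+\tau}\;dt\,d\tau$$
is strongly adapted to $X$.
\end{theorem}

\begin{proof}
The form $\alpha$ is smooth and vanishes on $X$, as every $\beta_t$ does. Since $\mathcal L_X\beta_t=\partial_t\beta_t$, the fundamental theorem of calculus gives
\begin{equation}\label{diff}
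\dot\alpha=\int_0^T(\beta_{t+T}-\beta_t)\,dt,\qquad
\ddot\alpha=\beta_{2T}-2\beta_T+\beta_0 .
\end{equation}

At any point of $M$, set $f(t)=\beta_t(e_u)$ and $g(t)=-\beta_t(e_s)$. These functions are positive at $t=0$ and never vanish, since $E^u$ and $E^s$ are invariant. So they are positive for all $t$. By compactness, $|\beta|$ is uniformly comparable to $\|\cdot\|$ on $E^u$ and on $E^s$. Hence \eqref{anosov} shows that, for all large $T$, at every point of $M$ and for every $t$,
\begin{equation}\label{double}
f(t+T)>2f(t),\qquad g(t)>2g(t+T).
\end{equation}
In particular, both $f(2T)-2f(T)+f(0)$ and $g(2T)-2g(T)+g(0)$ are positive. From \eqref{diff} and \eqref{double} we read off the signs
$$\begin{array}{c|ccc}
 &\alpha&\dot\alpha&\ddot\alpha\\ \hline
e_u&+&+&+\\
e_s&-&+&-
\end{array}$$
Applying \eqref{det} to $\alpha$ and to $\dot\alpha$, we conclude that
\begin{align*}
(\alpha\wedge d\alpha)(X,e_s,e_u)&=\dot\alpha(e_s)\,\alpha(e_u)-\dot\alpha(e_u)\,\alpha(e_s)>0,\\
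(\dot\alpha\wedge d\dot\alpha)(X,e_s,e_u)&=\ddot\alpha(e_s)\,\dot\alpha(e_u)-\ddot\alpha(e_u)\,\dot\alpha(e_s)<0 .\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{A}. In \cite{hoz}, synchronization is also used to obtain forms with any finite degree of strong adaptation. Averaging more times gives these as well.

\begin{corollary}
For every $n\ge2$, there is a smooth 1-form $\alpha$ with $\alpha(X)=0$ such that $\mathcal L_X^j\alpha$ is a contact form of sign $(-1)^j$ for all $0\le j<n$.
\end{corollary}

\begin{proof}
Choose $T$ so that \eqref{double} holds with $2^n$ in place of $2$, and let $\alpha$ be the integral of $\beta_{t_1+\dots+t_n}$ over $[0,T]^n$. For $j\le n$, the form $\mathcal L_X^j\alpha$ is the integral over $[0,T]^{n-j}$ of
$$\sum_{i=0}^j(-1)^{j-i}\binom ji\beta_{t+iT},\qquad t=t_1+\dots+t_{n-j}.$$
The binomial coefficients add up to $2^j\le 2^n$. So the term $i=j$ determines the sign on $e_u$, and the term $i=0$ determines the sign on $e_s$. Thus $\mathcal L_X^j\alpha$ is positive on $e_u$ and has sign $(-1)^{j+1}$ on $e_s$. The claim follows from \eqref{det}.
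\end{proof}

\end{document}
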